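\documentclass{amsart}

\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cantor}{2^{\omega}}
\newcommand{\strings}{2^{<\omega}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hyp}{\mathsf{HYP}}
\newcommand{\lhyp}{\leq_{\hyp}}
\newcommand{\DOM}{\I\text{-}\mathsf{DOM}}
\newcommand{\SME}{\I\text{-}\mathsf{SME}}
\newcommand{\SNE}{\I\text{-}\mathsf{SNE}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Nwd}{\mathsf{Nwd}}
\newcommand{\Sing}{\mathsf{Sing}}
\newcommand{\upto}{{\upharpoonright}}
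\newcommand{\child}[2]{#1^{\smallfrown}\langle #2\rangle}

\title[Separating classes of $\hyp$-dominating functions]
{Separating classes of $\hyp$-dominating functions with one notion of forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greenberg and Osso proved that over a countable Turing ideal closed under
hyperarithmetic reducibility, the dominating, the strongly meagre engulfing and
the strongly null engulfing oracles form three different classes. We give a
short proof. Both separations come from forcing with the $\Sigma^1_1$ open sets
of a topology on a countable tree.
\end{abstract}

\maketitle

\section{Introduction}

An oracle that can dominate all computable functions can also do two things that
look harder. It computes a meagre set containing every effectively meagre set,
and a null set containing every Schnorr null set \cite{Rupprecht,BBNN}. The
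corresponding cardinals $\mathfrak{b}$, $\mathsf{add}(\mathcal{M})$ and
$\mathsf{add}(\mathcal{N})$ are consistently different, so one expects this
coincidence to disappear when the computable sets are replaced by a rich enough
Turing ideal. Greenberg and Osso \cite{GO} showed that the hyperarithmetic sets
are rich enough. Our purpose is to give a simpler proof of their theorem.

We take meagre and null sets in Cantor space. A \emph{name} of a meagre set is a
sequence $(P_k)$ of subtrees of $\strings$, with each $[P_k]$ nowhere dense; it
names $\bigcup_k [P_k]$. A \emph{name} of a null set consists of a sequence of
sets of strings, generating open sets whose intersection is the null set,
together with fast Cauchy sequences for the measures of these open sets.

\begin{definition}
Let $\I$ be a Turing ideal. An oracle $x$ \emph{$\I$-computes} $y$ if
$y\le_{\mathrm T} x\oplus X$ for some $X\in\I$. The oracle $x$ belongs to:
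\begin{itemize}
\item $\DOM$, if it $\I$-computes a function dominating every function in $\I$;
\item $\SME$, if it $\I$-computes a name of a meagre set containing every meagre
set named in $\I$ (it is \emph{strongly meagre engulfing});
\item $\SNE$, if it $\I$-computes a name of a null set containing every null set
named in $\I$ (it is \emph{strongly null engulfing}).
\end{itemize}
\end{definition}

Greenberg, Kuyper and Turetsky \cite{GKT} proved that
$\SNE\subseteq\SME\subseteq\DOM$ for every Turing ideal $\I$. As in \cite{GO},
we take these inclusions as known, and the task is to show that they are strict.

\begin{theorem}[Greenberg and Osso {\cite[Theorem 1.2]{GO}}]\label{thm:main}
Let $\I$ be a countable Turing ideal that is closed downwards under
hyperarithmetic reducibility $\lhyp$. Then
\[
\SNE\subsetneq\SME\subsetneq\DOM.
\]
\end{theorem}

Countability is a standing assumption in \cite{GO}; for the ideal of all reals,
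the three classes are empty. Closure under the jump would not suffice: Miller,
Osso and Scott \cite{MOS} showed that the classes coincide for the ideal
generated by $\{\emptyset^{(\beta)}:\beta<\alpha\}$, whenever $\alpha$ is a
computable ordinal.

The proof in \cite{GO}, which is the only earlier one we know, follows the
set-theoretic separations. It separates $\DOM$ from $\SME$ by Laver forcing,
using fusion to obtain the Laver property. It separates $\SME$ from $\SNE$ by an
iteration of Cohen and Hechler forcing. Each notion of forcing is equipped with
sets of bad strings, which are analysed by ordinal ranks and by constructions in
admissible sets.

We make three changes. First, we characterise $\SME$ in terms of avoiding
nowhere dense trees. An oracle in $\SME$ can then be added in one step, and no
iteration is needed. Second, we use the same characterisation to keep an oracle
out of $\SME$. We therefore need not prevent it from computing a Cohen real, and
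a short compactness argument replaces Laver forcing and fusion. Third, we treat
largeness as closure in a topology. Its algebraic properties and its complexity
can then be read off the definition, without ranks. Apart from the closure
properties of $\Sigma^1_1$ and $\Pi^1_1$, the only result that the separations
need is Kreisel's selection theorem (\cite{Kreisel}; see also
\cite[4D.6]{Moschovakis}).

\begin{fact}[Selection]\label{fact:selection}
Let $R(n,Y)$ be a $\Pi^1_1(X)$ relation. Suppose that for each $n$ there is some
$Y\lhyp X$ with $R(n,Y)$. Then there is a sequence $(Y_n)\lhyp X$ such that
$R(n,Y_n)$ for all $n$.
\end{fact}

Several ingredients come from earlier work. The idea of removing a $\Pi^1_1$ set
of nodes from a condition is from \cite{GO}, where an argument of Turetsky shows
that hyperarithmetic Laver trees alone do not work. One of our two closure
operators is the operator $\mathrm{cl}$ of \cite[\S2.3]{GO}, and
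Proposition~\ref{prop:transfer} abstracts the argument against random reals in
\cite[\S3.2]{GO}. Hechler trees with bad sets, which are close to our
$\PP_\Fin$, are used in \cite{MOS} to build a dominating function that computes
no weak list of $\I$. Forcing with trees that branch along a filter is classical
(see \cite{Groszek}), as is the Gandy--Harrington method of using $\Sigma^1_1$
sets as conditions. The topology goes back to Arhangel'ski\u{\i} and Franklin
\cite{AF}, and B{\l}aszczyk and Shelah \cite{BS} forced with its ultrafilter
version. Lemma~\ref{lem:compactness} is a relative of the arguments about
nowhere dense ultrafilters in \cite{Baumgartner,BS}. Lemma~\ref{lem:SME} is an
effective form of a known connection between meagre sets and sequences of
nowhere dense sets (see \cite{Fremlin}), and its proof uses the familiar
interval partitions of \cite[\S5]{Blass}.

In Section~\ref{sec:avoid} we translate the three classes into a common
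language. In Section~\ref{sec:forcing} we define the forcing, and in
Section~\ref{sec:separations} we apply it twice.

\begin{notation}
From now on, $\I$ is as in Theorem~\ref{thm:main}. A \emph{string} is an element
of $\strings$, and we concatenate strings by juxtaposition. Countable objects
are identified with reals by computable codings.
\end{notation}

\section{Avoiding small sets}\label{sec:avoid}

A tree $K\subseteq\strings$, possibly empty, is \emph{nowhere dense} if every
string has an extension outside $K$. This holds exactly when $[K]$ is nowhere
dense. We use three families of small sets of strings: the family $\Fin$ of
finite trees, the family $\Nwd$ of nowhere dense trees, and the family $\Sing$
of singletons. All three are arithmetical, and the first two are closed under
finite unions.

\begin{definition}
Let $\K$ be one of these families. A function $g\colon\omega\to\strings$
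\emph{avoids} $\K$ if for every sequence $(K_n)\in\I$ of members of $\K$, we
have $g(n)\notin K_n$ for almost all $n$.
\end{definition}

The second part of the next lemma is a form of the known fact that oracles in
$\SNE$ compute random reals \cite{GKT}.

\begin{lemma}\label{lem:DOM_SNE}
\leavevmode
\begin{enumerate}
\item If $g$ avoids $\Fin$, then $g\in\DOM$.
\item Every $x\in\SNE$ $\I$-computes a function $g$ that avoids $\Sing$ and
satisfies $|g(n)|=n$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): Given $f\in\I$, let $K_n=2^{\le f(n)}$. Then $|g(n)|>f(n)$ for almost all
$n$.

(2): Take a name witnessing $x\in\SNE$. One of its open sets, say $O$, has
measure $\lambda(O)<1$. Since the name computes $\lambda(O)$, it computes
$\lambda(O\cap[s])$ uniformly in $s$. So, one bit at a time, it computes some
$y\in\cantor$ with $\lambda(O\cap[y\upto n])<2^{-n}$ for all $n$. As $O$ is
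open, $y\notin O$. Let $g(n)=y\upto n$. For any sequence of strings
$(s_n)\in\I$, the set $\{z:(\exists^\infty n)\ z\upto n=s_n\}$ is null and has a
name in $\I$. It is therefore contained in $O$, and does not contain $y$.
\end{proof}

\begin{lemma}\label{lem:SME}
An oracle is in $\SME$ if and only if it $\I$-computes a function that avoids
$\Nwd$.
\end{lemma}

\begin{proof}
For $g\colon\omega\to\strings$, let
\[
M_g=\{y\in\cantor : (y\upto n)\,g(n)\nprec y\text{ for almost all }n\}.
\]
For each $m$, the reals $y$ with $(y\upto n)\,g(n)\nprec y$ for all $n\ge m$
form a closed set that misses $[t\,g(|t|)]$ whenever $|t|\ge m$. So $M_g$ is
meagre, and $g$ computes a name for it. For a sequence $P=(P_k)$ of nowhere
dense trees, let
\[
P^*_n=\{s : ts\in P_k\text{ for some $k\le n$ and some $t$ with }|t|\le n\}.
\]
This is a finite union of nowhere dense trees, so it is in $\Nwd$, and it is
computable from $P$ uniformly in $n$. If $y\in[P_k]$, $n\ge k$ and
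$(y\upto n)\,g(n)\prec y$, then $g(n)\in P^*_n$. Hence:
\begin{equation}\label{eq:engulf}
\text{if $g(n)\notin P^*_n$ for almost all $n$, then }
\textstyle\bigcup_k[P_k]\subseteq M_g.
\end{equation}
In particular, if $g$ avoids $\Nwd$ then $M_g$ contains every meagre set named
in $\I$. This gives one direction.

For the other, let $P$ name a meagre set containing every meagre set named in
$\I$. Let $g(n)$ be the first string outside $P^*_n$. Then $g\le_{\mathrm T}P$,
and by \eqref{eq:engulf}, $M_g$ also contains every meagre set named in $\I$.
Suppose, for a contradiction, that $K=(K_n)\in\I$ is a sequence of nowhere dense
trees with $g(n)\in K_n$ for infinitely many $n$.

Recursively let $a_i=|w_0\cdots w_{i-1}|$, and let $w_i$ be the first nonempty
string outside $K^*_{a_i}$. Put $r=w_0w_1\cdots$ and $J_i=[a_i,a_{i+1})$. The
set
\[
C=\{y\in\cantor:(\forall i)\ y\upto J_i\ne r\upto J_i\}
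\]
is closed and nowhere dense, and has a name in $\I$; so $C\subseteq M_g$.

Choose an infinite set $H\subseteq\{n:g(n)\in K_n\}$ so sparse that no $J_i$
meets two of the intervals $L_n=[n,n+|g(n)|)$, for $n\in H$. Let $y$ carry a
copy of $g(n)$ on $L_n$ for each $n\in H$, and differ from $r$ at every other
position. Then $y\notin M_g$, so $y\notin C$, and $y$ agrees with $r$ on some
$J_i$. This $J_i$ must be contained in $L_n$ for some $n\in H$. Thus $n\le a_i$,
and $tw_i\preceq g(n)\in K_n$ for some $t$ of length $a_i-n$. So
$w_i\in K^*_{a_i}$, contrary to its choice.
\end{proof}

\section{Forcing with $\Sigma^1_1$ open sets}\label{sec:forcing}

In this section $\J$ is either $\Fin$ or $\Nwd$. A \emph{node} is a finite
sequence of strings. The \emph{children} of a node $\sigma$ are the nodes
$\child{\sigma}{s}$, for $s\in\strings$.

\subsection{The topology and the conditions}

\begin{definition}
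A set $U$ of nodes is \emph{open} if for every $\sigma\in U$ there is some
$K\in\J$ such that $\child{\sigma}{s}\in U$ for all $s\notin K$.
\end{definition}

This is a topology, because $\J$ is closed under finite unions. We write
$\overline{B}$ for the closure of $B$. As in any topological space, closure
commutes with finite unions. Further, $\sigma\notin\overline B$ if and only if
there is an open set that contains $\sigma$ and is disjoint from $B$. Being open
is a $\Sigma^1_1$ property, so
\begin{equation}\label{eq:complexity}
\text{``$\sigma\in\overline{B}$'' is a $\Pi^1_1$ relation of $\sigma$ and $B$.}
\end{equation}

\begin{definition}
A condition in $\PP_\J$ is an open set $U$ that is $\Sigma^1_1(X)$ for some
$X\in\I$, and that has a \emph{stem}: a node in $U$ which every node in $U$
extends. A condition $V$ extends $U$ if $V\subseteq U$.
\end{definition}

If $U$ is open and $\Sigma^1_1(X)$ for some $X\in\I$, and $\tau\in U$, then
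$U\upto\tau=\{\rho\in U:\rho\succeq\tau\}$ is a condition with stem $\tau$.
Every node in an open set has a child in that set, so conditions with long stems
are dense.

Since $\I$ is countable, only countably many dense sets will appear in our
arguments. A filter $G\subseteq\PP_\J$ is \emph{sufficiently generic} if it
meets all of them, and a condition \emph{forces} a statement if the statement
holds for all sufficiently generic filters containing that condition. For
sufficiently generic $G$, the union of the stems of the conditions in $G$ is a
function $x_G\colon\omega\to\strings$. Each $U\in G$ contains arbitrarily long
initial segments of $x_G$, namely the stems of its extensions in $G$.

\begin{proposition}\label{prop:avoid}
If $G\subseteq\PP_\J$ is sufficiently generic, then $x_G$ avoids $\J$.
\end{proposition}

\begin{proof}
Let $(K_n)\in\I$ be a sequence of members of $\J$, and let $U$ be a condition
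with stem $\sigma$. Then
\[
\{\tau\in U:\tau(n)\notin K_n\text{ whenever }|\sigma|\le n<|\tau|\}
\]
is a condition extending $U$. It forces that $x_G(n)\notin K_n$ for all
$n\ge|\sigma|$.
\end{proof}

\subsection{What the generic computes}

\begin{notation}\label{not:functional}
Let $\Phi$ be a Turing functional that outputs strings and has access to a fixed
additional oracle $X\in\I$. For a node $\tau$, let $\Phi(\tau,n)$ be the output
on input $n$, if one is produced within $|\tau|$ steps from the oracles $X$ and
$\tau$. For $K\subseteq\strings$, let
\[
D_n(K)=\{\tau:\Phi(\tau,n)\text{ is defined and belongs to }K\},
\qquad D_n=D_n(\strings).
\]
The set $D_n(K)$ is uniformly computable from $X\oplus K$.
\end{notation}

The following proposition reduces both separations to a statement about one node
and one input at a time.

\begin{proposition}\label{prop:transfer}
Let $\K$ be $\Nwd$ or $\Sing$. Suppose that for every $n$ and every
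$\sigma\in\overline{D_n}$ there is some $K\in\K$ with $K\lhyp X$ and
$\sigma\in\overline{D_n(K)}$. Then for sufficiently generic $G\subseteq\PP_\J$,
either $\Phi(x_G)$ is partial or it does not avoid $\K$.
\end{proposition}

\begin{proof}
Let $U$ be a condition, and fix $Y\ge_{\mathrm T}X$ in $\I$ such that $U$ is
$\Sigma^1_1(Y)$. We find an extension of $U$ that forces the conclusion.

Suppose first that for some $n$ there is a node
$\tau\in U\setminus\overline{D_n}$. The set $U\setminus\overline{D_n}$ is open,
and it is $\Sigma^1_1(Y)$ by \eqref{eq:complexity}. So
$(U\setminus\overline{D_n})\upto\tau$ is a condition. It forces that arbitrarily
long initial segments of $x_G$ lie outside $D_n$, and hence that $\Phi(x_G,n)$
diverges.

Otherwise, $U\subseteq\overline{D_n}$ for all $n$. Let $(\sigma_n)$ be a
computable list in which every node appears infinitely often, and consider the
relation
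\[
R(n,K)\iff K\in\K\text{ and }
\bigl(\sigma_n\notin U\text{ or }\sigma_n\in\overline{D_n(K)}\,\bigr).
\]
By \eqref{eq:complexity}, $R$ is $\Pi^1_1(Y)$. For each $n$ some $K\lhyp Y$
satisfies $R(n,K)$: if $\sigma_n\in U$ this is the hypothesis, and otherwise any
computable member of $\K$ will do. Fact~\ref{fact:selection} gives a sequence
$(K_n)\lhyp Y$ with $R(n,K_n)$ for all $n$. By our assumption on $\I$, this
sequence is in $\I$.

We claim that $U$ forces that $\Phi(x_G,n)\in K_n$ for infinitely many $n$.
Given a condition $V\subseteq U$ and a number $m$, choose $n\ge m$ such that
$\sigma_n$ is the stem of $V$. Since $\sigma_n\in U$, we have
$\sigma_n\in\overline{D_n(K_n)}$. The set $V$ is an open neighbourhood of
$\sigma_n$, so it contains some $\tau\in D_n(K_n)$. Then $V\upto\tau$ forces
that $\Phi(x_G,n)\in K_n$.
\end{proof}

\section{The two separations}\label{sec:separations}

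\subsection{Domination without meagre engulfing}

Here we take $\J=\Fin$. In this topology, a set is closed if and only if it
contains every node that has infinitely many children in the set. We verify the
hypothesis of Proposition~\ref{prop:transfer} for $\K=\Nwd$ and an arbitrary
functional.

\begin{lemma}\label{lem:compactness}
Let $\J=\Fin$, and let $\Phi$ and $X$ be as in Notation~\ref{not:functional}.
For every $n$ and every $\sigma\in\overline{D_n}$ there is a nowhere dense tree
$K\lhyp X$ with $\sigma\in\overline{D_n(K)}$.
\end{lemma}

\begin{proof}
Fix $n$, and let $B$ be the set of all nodes $\sigma$ for which there is such a
tree. Then $D_n\subseteq B$, as witnessed by finite trees. So it is enough to
show that $B$ is closed.

Suppose that $\sigma$ has infinitely many children in $B$. For each $i$ there
are strings $s_i$ and $t_i$ and a tree $K_i\lhyp X$ such that:
\begin{enumerate}
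\item[(a)] $|s_i|\ge i$, $K_i$ is nowhere dense, and
$\child{\sigma}{s_i}\in\overline{D_n(K_i)}$;
\item[(b)] $|t_i|=i$, and every string in $K_i$ is comparable with $t_i$.
\end{enumerate}
Indeed, (a) can be met by the assumption on $\sigma$. The tree $K_i$ is then the
union of the finitely many trees $\{u\in K_i:u\text{ is comparable with }t\}$,
for $|t|=i$. Since closure commutes with finite unions, we can replace $K_i$ by
one of these and keep (a). This gives (b).

By \eqref{eq:complexity}, (a) and (b) form a $\Pi^1_1(X)$ relation between $i$
and $(s_i,t_i,K_i)$. So by Fact~\ref{fact:selection}, we may assume that the
whole sequence of triples is hyperarithmetic in $X$. By compactness there are a
real $z\in\cantor$ and an infinite set $H$ such that each initial segment of $z$
is extended by $t_i$ for almost all $i\in H$. We can take $z$ and $H$ to be
arithmetical in $(t_i)$: let $z$ be the leftmost real all of whose initial
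segments are extended by infinitely many $t_i$, and let the $l$th element of $H$
be the least $i$ above the earlier elements with $t_i\succeq z\upto l$. Put
\[
K=\bigcup_{i\in H}K_i .
\]
This is a tree, and $K\lhyp X$. By (a), the closed set $\overline{D_n(K)}$
contains infinitely many children of $\sigma$, so it contains $\sigma$.

It remains to check that $K$ is nowhere dense. Every string has an extension $u$
with $u\nprec z$. For almost all $i\in H$ the string $t_i$ is incomparable with
$u$, and then by (b), $K_i$ contains no extension of $u$. The remaining finitely
many trees have a nowhere dense union. So $u$ has an extension outside $K$, and
$\sigma\in B$.
\end{proof}

\begin{proposition}\label{prop:first}
If $G\subseteq\PP_\Fin$ is sufficiently generic, then
$x_G\in\DOM\setminus\SME$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:avoid} and Lemma~\ref{lem:DOM_SNE}(1), $x_G\in\DOM$. By
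Lemma~\ref{lem:compactness} and Proposition~\ref{prop:transfer}, no function
that $x_G$ $\I$-computes avoids $\Nwd$. So $x_G\notin\SME$, by
Lemma~\ref{lem:SME}.
\end{proof}

\begin{remark}
The corresponding oracle in \cite{GO} has the further property that it
$\I$-computes no $\I$-Cohen real. Ours does compute one, the sequence of
parities of the lengths $|x_G(n)|$. The reason is that every node in a condition
has children of both parities in that condition, so this sequence can be steered
into any dense set of strings. Thus an oracle can lie in $\DOM$ and compute an
$\I$-Cohen real without lying in $\SME$.
\end{remark}

\subsection{Meagre engulfing without null engulfing}

Now we take $\J=\Nwd$.

\begin{proposition}\label{prop:second}
If $G\subseteq\PP_\Nwd$ is sufficiently generic, then
$x_G\in\SME\setminus\SNE$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:avoid} and Lemma~\ref{lem:SME}, $x_G\in\SME$. Suppose
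that $x_G\in\SNE$. By Lemma~\ref{lem:DOM_SNE}(2), there is a functional $\Phi$
as in Notation~\ref{not:functional} such that $\Phi(x_G)$ is total, avoids
$\Sing$, and has $|\Phi(x_G,n)|=n$ for all $n$. Discarding other computations,
we may assume that on input $n$, $\Phi$ only ever outputs strings of length $n$.
There are finitely many of these, so
\[
\overline{D_n}=\bigcup_{|s|=n}\overline{D_n(\{s\})}.
\]
Thus the hypothesis of Proposition~\ref{prop:transfer} holds for $\K=\Sing$, and
its conclusion contradicts the choice of $\Phi$.
\end{proof}

Propositions~\ref{prop:first} and~\ref{prop:second} show that both inclusions in
$\SNE\subseteq\SME\subseteq\DOM$ are strict. This proves
Theorem~\ref{thm:main}.

\end{document}
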